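\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\m}{\mathfrak m}
\newcommand{\co}{\mathsf c}
\newcommand{\si}{\mathsf s}

\title{A Necessary and Sufficient Condition for Foliations by\\ CMC and Willmore Type Half-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metsch showed that the small CMC and Willmore type half-spheres at a nondegenerate critical point $p$ of the mean curvature of a boundary in $\R^3$ form a foliation if an invariant $v_0$ is below one, and do not if it is above one. We settle the remaining case $v_0=1$. It is governed by a sequence of further invariants, the first of which we compute. This sequence decides the question for all analytic boundaries, whereas for smooth boundaries even the full Taylor series at $p$ does not. We also prove that the leaves of a foliation are automatically close to half-spheres, so that the criterion applies to arbitrary leaves and the foliation is unique. The criterion holds in Riemannian manifolds, for CMC hypersurfaces in every dimension, and the obstruction $v_0>1$ extends to degenerate points.
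\end{abstract}

\section{Introduction}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $n+1\ge3$ with boundary $S$, for instance the closure of a smooth domain in $\R^3$. We call a compact connected embedded hypersurface $\Sigma$ \emph{admissible} if $\partial\Sigma=\Sigma\cap S$ and this intersection is orthogonal. Its area is denoted by $A$, and for $n=2$ its Willmore energy is $\W=\frac14\int_\Sigma H^2$. It is \emph{CMC} if its mean curvature $H$ is constant. For $n=2$ it is of \emph{Willmore type} if it is critical for $\W-\Lambda A$ among admissible surfaces for some $\Lambda\in\R$. By \cite[Section 1]{AK}, this means
\begin{equation}\label{EL}
\Delta H+\big(|\II^\circ|^2+\operatorname{Ric}(\nu,\nu)+2\Lambda\big)H=0\ \text{ in }\Sigma,\qquad \partial_NH+h(\nu,\nu)H=0\ \text{ on }\partial\Sigma .
\end{equation}
Here $\nu$ and $\II$ are the normal and second fundamental form of $\Sigma$, while $N$ and $h$ are the inner normal and second fundamental form of $S$. A circle denotes the tracefree part. We write $H^S=\operatorname{tr}h$, $K^S$ for the Gauss curvature of $S$, and $\Sc$ for the scalar curvature of $M$.

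At a nondegenerate critical point $p$ of $H^S$ there is a family $\Sigma_\lambda$ of solutions close to half-spheres of small radius $\lambda$. For domains in $\R^3$ this is due to Bellettini and Fusco \cite{BF} in the CMC case and to Alessandroni and Kuwert \cite{AK} in the Willmore case. In that setting Metsch \cite{Me} introduced
\[
v_0=\tfrac12\big|(\nabla^2H^S)^{-1}\nabla K^S\big|(p)\quad\text{(Willmore)},\qquad v_0=\tfrac13\big|(\nabla^2H^S)^{-1}\nabla K^S\big|(p)\quad\text{(CMC)},
\]
and proved that the $\Sigma_\lambda$ foliate a deleted neighborhood of $p$ if $v_0<1$, but not if $v_0>1$. His theorems leave out $v_0=1$ and degenerate points. Moreover, his nonexistence proof concerns leaves already known to be close to half-spheres.

A \emph{CMC foliation at $p\in S$} is a smooth foliation of $U\setminus\{p\}$ by admissible CMC hypersurfaces, where $U$ is an open neighborhood of $p$ in $M$. A \emph{Willmore foliation at $p$} is defined in the same way with leaves of Willmore type, subject to the condition that
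\begin{equation}\label{label}
\text{distinct leaves have distinct areas,\quad or\quad the leaves have bounded energy.}
\end{equation}
The first alternative is part of the formulation in \cite{Me}, where leaves are labelled by their area. Nothing is assumed about the topology or the shape of the leaves. Foliations that agree near $p$ are identified.

\begin{theorem}[Willmore Case]\label{thmW}
Let $n=2$, $p\in S$ and
\[
Q=\tfrac14|h^\circ|^2+\big(\tfrac58-\tfrac12\ln2\big)(H^S)^2+\tfrac13\Sc .
\]
\begin{enumerate}
\item If there is a Willmore foliation at $p$, then $\nabla H^S(p)=0$ and the equation
\begin{equation}\label{veq}
\nabla^2H^S(p)\,v=-\nabla Q(p)
\end{equation}
has a solution with $|v|\le1$.
\end{enumerate}
Now let $p$ be a nondegenerate critical point of $H^S$ and let $v$ solve \eqref{veq}.
\begin{enumerate}\setcounter{enumi}{1}
\item The only possible Willmore foliation at $p$ is $(\Sigma_\lambda)$. It exists if $|v|<1$ and does not if $|v|>1$.
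\item Let $|v|=1$ and let $\mu(\lambda)$ be the minimum over $\partial\Sigma_\lambda$ of the outward normal speed of the family. Then $\mu$ is smooth up to $\lambda=0$ with Taylor series $\sum_{k\ge1}\mu_k\lambda^k$, and each $\mu_k$ is determined by a finite jet of $g$ at $p$. The foliation exists if and only if $\mu(\lambda)>0$ for all small $\lambda>0$. If $M$, $S$ and $g$ are real analytic near $p$, it exists if and only if some $\mu_k$ is nonzero and the first such coefficient is positive.
\item For a domain in $\R^3$ with $|v|=1$, put $y=(\nabla^2H^S(p))^{-1}v$. Then, at $p$,
\[
\mu_1=\nabla^3H^S(v,v,y)-\nabla^2K^S(v,y)+\tfrac14\langle\nabla\Delta H^S,y\rangle+h(v,v)+\big(\ln2-\tfrac14\big)H^S .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[CMC Case]\label{thmC}
For every $n\ge2$, statements 1--3 of Theorem \ref{thmW} hold for CMC foliations with
\[
Q=b_n\Big(\frac14|h^\circ|^2+\frac{n+2}{2(n+3)}\Sc\Big),\qquad b_n=\int_0^{\pi/2}\sin^{n+1}\theta\,d\theta .
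\]
In the situation of statement 4,
\[
\mu_1=\nabla^3H^S(v,v,y)-\tfrac23\nabla^2K^S(v,y)+\tfrac16\langle\nabla\Delta H^S,y\rangle+\tfrac23h(v,v).
\]
\end{theorem}

In $\R^3$ we have $|h^\circ|^2=\frac12(H^S)^2-2K^S$ and $b_2=\frac23$, so $|v|=v_0$ in both cases. The next theorem shows that all the $\mu_k$ are needed and that they do not suffice without analyticity.

\begin{theorem}[Sharpness]\label{thmS}
In each of the two problems, consider smooth bounded domains in $\R^3$ and nondegenerate critical points $p$ of $H^S$ with $v_0=1$.
\begin{enumerate}
\item Every real sequence occurs as $(\mu_k)_{k\ge1}$. Any finite number of the $\mu_k$ can be prescribed with a boundary that is a polynomial graph near $p$.
\item There are two domains whose boundaries agree to infinite order at $p$, such that one has a foliation at $p$ and the other has none.
\end{enumerate}
\end{theorem}

At degenerate points we reduce existence to a finite dimensional problem (Lemma \ref{crit}). We solve it explicitly only in the situation of Corollary \ref{cor}. We do not know whether \eqref{label} can be omitted.

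Local CMC foliations around interior points go back to Ye \cite{Ye1}, who later proved in dimension three that the leaves must become round \cite{Ye2}. Their Willmore counterparts are constructed in \cite{IMM,LMS}, and \cite{IMM} proves uniqueness below the energy $32\pi$. Small free boundary CMC surfaces are also studied by Fall \cite{Fa} and Laurain \cite{La}. The preprint \cite{Mo} asserts that a free boundary CMC foliation exists at every nondegenerate critical point. The conflict with the three-dimensional result was noted in \cite{Me}, and Theorem \ref{thmC} supplies the missing condition in all dimensions.

Our proofs have two main ingredients. One is the third order term of the reduced energy, which we compute by hand. The other is the roundness of arbitrary leaves. In the Willmore case, its key step is that a foliation of bounded energy cannot fill a thin gap between two sheets of one leaf.

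Section \ref{prelim} fixes notation. Section \ref{constr} adapts the Lyapunov--Schmidt reduction of \cite{Ye1,PX,AK}. Section \ref{main} proves the three theorems, using the expansions derived in Section \ref{expans} and the roundness theorem of Appendix \ref{app}.

\section{Preliminaries}\label{prelim}
\subsection{Terminology}
Points of the upper half-sphere $\Sp^n_+$ are written $\omega=(\omega',z)$. The ball of radius $r$ in $\R^n$ is $D_r$, and $\alpha_n=|D_1|$. The normal $\nu$ points out of the small region cut off by $\Sigma$, whose volume is $V$. Signs are such that $H=n$ on the unit sphere and $h>0$ for a ball. Differentiating the orthogonality condition shows that the normal speed $\phi$ of a family of admissible hypersurfaces satisfies
\begin{equation}\label{robin}
\partial_N\phi+h(\nu,\nu)\phi=0\quad\text{on }\partial\Sigma .
\end{equation}

\subsection{Blow Up at the Boundary}
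Given $a\in S$ and an orthonormal basis of $T_aS$, let $\Phi^a(x,z)=\exp_{\exp^S_a(x)}(zN)$ be the Fermi chart. We put
\[
g^{a,\lambda}=\lambda^{-2}\,\Phi^a(\lambda\,\cdot)^*g .
\]
This family extends smoothly to $\lambda=0$, where it is Euclidean. In these coordinates $N=\partial_z$. Hence the radial graph $\omega\mapsto(1+u(\omega))\omega$ is admissible exactly when $\partial_zu=0$ on $\partial\Sp^n_+$.

\subsection{Foliations}\label{fol}
In a codimension one foliation with compact leaves, all holonomy groups have order at most two. By Reeb's local stability theorem, the leaf space is a one-manifold, possibly with boundary, and the projection onto it is proper with connected fibers. The puncture $p$ therefore corresponds to an end of the leaf space. After shrinking $U$, the leaves are the level sets $L_t$ of a proper submersion $\mathsf t:U\setminus\{p\}\to(0,T)$, and the regions $E_t=\{\mathsf t<t\}\cup\{p\}$ shrink to $p$ as $t\to0$. The family $(L_t)$ has positive normal speed.

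\section{The Construction of Critical Surfaces}\label{constr}
A \emph{solution of radius $\lambda$} is an admissible hypersurface with $H=n/\lambda$ in the CMC case, and a surface of Willmore type with $A=2\pi\lambda^2$ in the Willmore case. (In \cite{Me} the CMC surfaces are labelled by volume instead.)

In the metric $g^{a,\lambda}$ we seek a radial graph with
\begin{equation}\label{norm}
\partial_zu=0\ \text{ on }\partial\Sp^n_+,\qquad\int_{\Sp^n_+}u\,\omega'=0,
\end{equation}
together with a vector $\beta\in\R^n$. In the CMC case we require $H-n=\langle\beta,\omega'\rangle$. In the Willmore case we require $A=2\pi$ and \eqref{EL}, with $\Lambda$ unknown and with $\langle\beta,\omega'\rangle$ on the right of the interior equation.

At $\lambda=0$ these problems are solved by $u=0$, $\beta=0$, $\Lambda=0$. Their linearizations there are isomorphisms in H\"older spaces. Indeed, the Neumann kernel and cokernel of $\Delta+n$ are spanned by the components of $\omega'$. For $\Delta(\Delta+2)$ one adds the constants, which are accounted for by the area constraint and by $\Lambda$; see \cite[Lemmas 5 and 6]{AK}. The implicit function theorem and elliptic regularity give a unique small solution $u^{a,\lambda}=O(\lambda)$, smooth in all variables. The corresponding hypersurface $\Sigma^{a,\lambda}\subset M$ is independent of the basis. When $(a,\lambda)$ varies, it has normal speed
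\begin{equation}\label{speed}
\dot\lambda\,(1+O(\lambda))+\langle\dot a,\omega'+O(\lambda)\rangle ,
\end{equation}
where the errors are smooth in $(a,\lambda,\omega)$.

Let $\E(a,\lambda)$ be the value of $A-nV$, respectively $\W$, on this graph in the metric $g^{a,\lambda}$. Since $\E(a,0)$ is a constant $\E_0$, we can define a smooth function $F$ by
\[
\E(a,\lambda)=\E_0-c_0\lambda F(a,\lambda),\qquad c_0=\frac{\alpha_n}{n+2}\ \text{ (CMC)},\qquad c_0=\pi\ \text{ (Willmore)}.
\]

\begin{lemma}\label{red}
Let $\lambda>0$ be small. Then $\Sigma^{a,\lambda}$ is a solution if and only if $\nabla_aF(a,\lambda)=0$. Conversely, consider a solution of radius $\lambda$ near $p$ which after rescaling by $\lambda^{-1}$ is sufficiently $C^5$-close to a unit half-sphere. It equals $\Sigma^{a,\lambda}$ for a unique $a$, and $a$ depends smoothly on the solution.
\end{lemma}
\begin{proof}
By the first variation formula and \eqref{speed}, $\nabla_a\E$ is a nonzero multiple of $\int\langle\beta,\omega'\rangle(\omega'+O(\lambda))$. This vanishes exactly when $\beta=0$. For the converse, moving the center $a$ by $\lambda\xi$ changes the graph function by $-\langle\xi,\omega'\rangle$ to leading order. By the implicit function theorem there is a unique nearby center for which \eqref{norm} holds. The uniqueness of $u^{a,\lambda}$ gives the claim.
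\end{proof}

\section{Proof of the Main Theorems}\label{main}
The first two lemmas are proved in Section \ref{expans}.

\begin{lemma}[Expansion]\label{exp}
With $Q$ as in Theorems \ref{thmW} and \ref{thmC}, there is a function $R$ on $S$ such that
\[
F=H^S+\lambda Q+\lambda^2R+O(\lambda^3).
\]
Write $u^{a,\lambda}=\lambda u_1+O(\lambda^2)$. For domains in $\R^3$ and $\omega\in\partial\Sp^2_+$ we have, with numerical constants $c_1,c_2$,
\begin{align*}
\text{CMC:}\quad&R=\tfrac1{12}\Delta H^S+c_1(H^S)^3,\qquad u_1=\tfrac13h^\circ(\omega,\omega),\\
\text{Willmore:}\quad&R=\tfrac18\Delta H^S+\big(\tfrac{19}{32}-\tfrac58\ln2\big)H^S|h^\circ|^2+c_2(H^S)^3,\\
&u_1=\tfrac12h^\circ(\omega,\omega)+(1-\ln2)H^S .
\end{align*}
\end{lemma}

Let $n=2$, let $\psi\in C^l(\bar D_4)$ be small and let $\xi\in D_2$. We can carry out the construction of Section \ref{constr} in the Euclidean domain $\{z\ge\psi(x)\}$, with $\lambda=1$ and with the center above $\xi$. Denote the resulting value by $\E[\psi,\xi]$. We fix $l$ so large that this value and the boundary curve of the surface depend in a $C^5$ manner on $(\psi,\xi)$.

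\begin{lemma}[Variation of the Boundary]\label{lin}
We have
\[
D_\psi\E[0,\xi]\,\psi=-c_0\int_{D_1}\Delta\psi(\xi+x)\,d\m(x),
\]
where the probability measure $\m$ is $\frac2\pi(1-|x|^2)\,dx$ in the CMC case and $\frac1\pi dx$ in the Willmore case.
\end{lemma}

The following lemma holds at every $p\in S$.

\begin{lemma}\label{crit}
The foliations at $p$ are exactly the families $\Sigma^{\gamma(\lambda),\lambda}$, $0<\lambda<\lambda_1$, with everywhere positive normal speed, where $\gamma$ is smooth, $\gamma(\lambda)\to p$ as $\lambda\to0$, and $\nabla_aF(\gamma(\lambda),\lambda)=0$. Such a curve satisfies $|\gamma'|\le1+O(\lambda)$.
\end{lemma}
\begin{proof}
For such a family, the parametrization by $(\lambda,\omega)$ is a local diffeomorphism. As $\lambda$ increases, a fixed point can only pass from the outside of the surfaces to their inside, so the parametrization is injective. The enclosed regions are nested and shrink to $p$. Hence they all contain $p$ in their interior, and the surfaces cover a deleted neighborhood of $p$.

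Conversely, let $(L_t)$ be a foliation. By Theorem \ref{round} and Lemma \ref{red}, $L_t=\Sigma^{a(t),\lambda(t)}$ for small $t$, where $a$ and $\lambda$ are smooth and $\nabla_aF=0$. The speed \eqref{speed} is positive. Evaluating it at $\omega'=-\dot a/|\dot a|$, or anywhere if $\dot a=0$, gives $\dot\lambda>0$ and $|\dot a|\le(1+O(\lambda))\dot\lambda$. We may thus use $\lambda$ as the parameter.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmW} and \ref{thmC}]
We use normal coordinates on $S$ centered at $p$.

\emph{Statement 1.} By Lemma \ref{crit}, $\gamma(\lambda)/\lambda$ converges along a sequence $\lambda\to0$ to some $v$ with $|v|\le1$. Lemma \ref{exp} gives
\[
0=\nabla H^S(p)+\nabla^2H^S(p)\gamma(\lambda)+\lambda\nabla Q(p)+O(\lambda^2).
\]
Hence $\nabla H^S(p)=0$, and division by $\lambda$ yields \eqref{veq}.

\emph{Statement 2.} If $p$ is nondegenerate, the zeros of $\nabla_aF$ near $(p,0)$ form a single smooth curve
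\[
\gamma(\lambda)=\lambda v+\tfrac12\lambda^2w+O(\lambda^3).
\]
We put $\Sigma_\lambda=\Sigma^{\gamma(\lambda),\lambda}$ and use a parallel basis along $\gamma$. By \eqref{speed}, the normal speed is smooth up to $\lambda=0$ and equals
\[
\phi_\lambda(\omega)=1+\langle v,\omega'\rangle+O(\lambda).
\]
Statement 2 now follows from Lemma \ref{crit}.

\emph{Statement 3.} On the equator, $\phi_0$ has the unique and nondegenerate minimum $0$ at $-v$. Thus $\mu$ is smooth, $\mu(0)=0$, and the minimum defining $\mu(\lambda)$ is attained at $-v+O(\lambda)$.

By Lemma \ref{crit}, we have to show that $\mu(\lambda)>0$ implies $\phi_\lambda>0$ on all of $\Sp^n_+$ when $\lambda$ is small. Only a small fixed neighborhood of $(-v,0)$ needs attention. There we write $\omega=(e\cos\tau,\sin\tau)$ with $|e|=1$ and $\tau\ge0$. By \eqref{robin}, $\partial_\tau\phi_\lambda=k\phi_\lambda$ at $\tau=0$, where $k=k(\lambda,e)=O(\lambda)$. The function $\tau\mapsto\exp(-k\tau)\phi_\lambda$ has derivative zero at $\tau=0$. Its second derivative is $-\langle v,e\rangle\cos\tau+O(\lambda)>0$. It is therefore at least $\mu(\lambda)$, as required.

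The Taylor coefficients of $u^{a,\lambda}$ at $(p,0)$ are obtained recursively by differentiating the equations of Section \ref{constr} and inverting the fixed linearized operator. Each involves only a finite jet of $g$, and so the same holds for $F$, $\gamma$ and $\mu$. For analytic data, the analytic implicit function theorem shows that $u^{a,\lambda}$ is analytic in $\lambda$, in $a$ and in the basis of $T_aS$. Rotating the basis rotates $u^{a,\lambda}$, so its values on the equator are jointly analytic in $(a,\lambda,\omega)$. Consequently $\gamma$, the boundaries $\partial\Sigma_\lambda$ and $\mu$ are analytic. This proves the last assertion.

\emph{Statement 4.} The boundary of $\Sigma_\lambda$ is parametrized by $\gamma(\lambda)+\lambda(1+\lambda u_1)\omega+O(\lambda^3)$. Its normal is $\omega+O(\lambda)$ and its velocity is $v+\omega+\lambda(w+2u_1\omega)+O(\lambda^2)$. Since $u_1$ is even,
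\[
\mu_1=\partial_\lambda\phi_\lambda(-v)\big|_{\lambda=0}=-\langle w,v\rangle+2u_1(v).
\]
The coefficient of $\lambda^2$ in $\nabla_aF(\gamma(\lambda),\lambda)=0$ is
\[
\tfrac12\nabla^2H^Sw+\tfrac12\nabla^3H^S(v,v,\cdot)+\nabla^2Q\,v+\nabla R=0 .
\]
Pairing this with $y$, we find
\begin{equation}\label{mu1}
\mu_1=\nabla^3H^S(v,v,y)+2\nabla^2Q(v,y)+2\langle\nabla R,y\rangle+2u_1(v).
\end{equation}
At $p$ we have $\nabla(H^S)^3=0$, $\nabla^2(H^S)^2(v,y)=2H^S$ and $h^\circ(v,v)=h(v,v)-\frac12H^S$. In the CMC case $Q=\frac1{12}(H^S)^2-\frac13K^S$, and the stated formula follows. In the Willmore case $Q=(\frac34-\frac12\ln2)(H^S)^2-\frac12K^S$, and $\langle\nabla|h^\circ|^2,y\rangle=-4$ by \eqref{veq}. The last three terms of \eqref{mu1} then contribute $H^S$ with the factor
\[
(3-2\ln2)+\big(5\ln2-\tfrac{19}4\big)+\big(\tfrac32-2\ln2\big)=\ln2-\tfrac14 ,
\]
and the remaining terms are as stated.
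\end{proof}

\begin{corollary}\label{cor}
Suppose that the boundary of a domain in $\R^3$ has constant mean curvature near $p$. In both problems, a foliation at $p$ requires $\nabla K^S(p)=0$. If $p$ is a nondegenerate critical point of $K^S$, there is exactly one.
\end{corollary}
\begin{proof}
By Lemma \ref{exp}, $\lambda^{-1}\nabla_aF=(c+c'\lambda)\nabla K^S+O(\lambda^2)$ with constants $c\ne0$ and $c'$. In the nondegenerate case its zeros form one smooth curve with $\gamma'(0)=0$. Apply Lemma \ref{crit} and \eqref{speed}.
\end{proof}

\subsection{Construction of the Borderline Cases}
Let the domain be $\{z>\varphi(x)\}$ near $p=0$, where
\begin{equation}\label{ex}
\varphi=\tfrac12(x_1^2-x_2^2)+\tau_0(x_1^3-3x_1x_2^2)+\varphi_4+O(|x|^5).
\end{equation}
Every such germ belongs to a smooth bounded domain. We have $H^S=\Delta\varphi_4-x_1^2+x_2^2+O(|x|^3)$, so we can choose the quartic form $\varphi_4$ such that $H^S=\frac12|x|^2+O(|x|^3)$. Since $\nabla K^S(0)=-12\tau_0e_1$, we get $|v|=1$ by taking $\tau_0=\frac16$ in the Willmore case and $\tau_0=\frac14$ in the CMC case.

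\begin{lemma}\label{pert}
Let $P=O(|x|^5)$ be smooth and put $e(\lambda)=\lambda^{-4}\|P(\lambda\,\cdot)\|_{C^{l+1}(\bar D_4)}$. The functions $\mu$ and $\tilde\mu$ belonging to $\varphi$ and $\varphi+P$ satisfy
\begin{equation}\label{perteq}
\tilde\mu(\lambda)-\mu(\lambda)=\int_{D_1}(D^2\Delta P)(\lambda(v+x))\,(v,v+x)\,d\m(x)+O(\lambda e(\lambda)).
\end{equation}
\end{lemma}
\begin{proof}
Put $\varphi_\lambda=\lambda^{-1}\varphi(\lambda\,\cdot)$ and $P_\lambda=\lambda^{-1}P(\lambda\,\cdot)$. In $C^l$ these are $O(\lambda)$ and $O(\lambda^3e)$, also after applying $\lambda\partial_\lambda$, and $e=O(\lambda)$. In graph coordinates, the center of $\Sigma_\lambda$ is $\lambda\xi(\lambda)$, where $\xi(\lambda)$ is the zero of the smooth function
\[
G(\xi,\lambda)=-\frac{D_\xi\E[\varphi_\lambda,\xi]}{c_0\lambda^3}=\frac{(D_aF)(\lambda\xi,\lambda)}\lambda=\xi-v+O(\lambda).
\]
Define $\tilde G$ and $\tilde\xi$ likewise for $\varphi+P$. Integrating $D_\psi\E$ along the segment from $\varphi_\lambda$ to $\varphi_\lambda+P_\lambda$ and using Lemma \ref{lin}, we obtain
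\[
\tilde G-G=\lambda^{-1}\int(D\Delta P)(\lambda(\xi+x))\,d\m+O(\lambda e).
\]
The error bound persists under $D_\xi$ and under $\lambda\partial_\lambda$. The main term is $O(e)$, also after two such derivatives. Both $\xi$ and $\tilde\xi$ are smooth and equal $v$ at $\lambda=0$. Moreover $G(\tilde\xi,\lambda)=(I+O(\lambda))(\tilde\xi-\xi)$ with a matrix that is smooth in $\lambda$. Hence $\tilde\xi-\xi=O(e)$ and
\[
(\lambda\tilde\xi-\lambda\xi)'=-\int(D^2\Delta P)(\lambda(v+x))\,(v+x)\,d\m+O(\lambda e)=O(e).
\]
The normal speed on the equator equals $1+\langle(\lambda\xi)',\omega\rangle$ plus a $C^2$ function of $(\varphi_\lambda,\lambda\partial_\lambda\varphi_\lambda,\xi,\lambda\xi')$ that vanishes when its first two arguments do. The two speeds thus differ by $\langle(\lambda\tilde\xi-\lambda\xi)',\omega\rangle+O(\lambda e)$. Both attain their minimum at $-v+O(\lambda)$, and \eqref{perteq} follows.
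\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Let $k\ge1$ and let $Y$ be a harmonic form of degree $k+2$. Choose a form $P$ of degree $k+4$ with $\Delta P=Y$. By the mean value property, \eqref{perteq} becomes
\[
\tilde\mu-\mu=(k+1)(k+2)Y(v)\lambda^k+O(\lambda^{k+1}).
\]
So the terms of degree $k+4$ in \eqref{ex} can give $\mu_k$ any value. By Lemma \ref{pert}, terms of higher order do not change $\mu_1,\dots,\mu_k$. Induction and Borel's lemma prove the first statement.

For the second, take $\varphi$ with $\mu_k=0$ for all $k$. For small $r$ put $\Theta(r)=\exp(-q(\ln\frac1r))$. Here $q$ is smooth, $q'(\tau)$ increases to infinity, $0<q'(\tau)\le\sqrt\tau$, and all higher derivatives of $q$ are bounded. Since $\mu$ vanishes to infinite order, we can let $q'$ grow so slowly that $|\mu|\le\Theta^2$ near $0$. The function $\Theta$ is increasing and vanishes to infinite order, and
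\[
|\Theta^{(j)}(r)|\le C_jr^{-j}\big(\ln\tfrac1r\big)^j\Theta(r),\qquad\Theta(4\lambda)\le4^{\sqrt{\ln(1/\lambda)}}\,\Theta(\lambda).
\]
Let $Y''=\Theta$ and $\Delta P=Y(|x|)$, where $P$ is radial and both $Y$ and $P$ vanish to infinite order at $0$. Then $|D^jP|\le C_jr^{4-j}(\ln\frac1r)^j\Theta(r)$ with $r=|x|$, and this bound is increasing for small $r$. Hence $e(\lambda)\le\lambda^{-1/2}\Theta(\lambda)$ for small $\lambda$. The integral in \eqref{perteq} equals
\[
\int_{D_1}\Theta(\lambda|v+x|)\,(1+\langle v,x\rangle)\,d\m\ge\tfrac12\Theta(\lambda),
\]
because the integrand is nonnegative, and is at least $\Theta(\lambda)$ where $\langle v,x\rangle\ge0$. For small $\lambda$ we conclude that $\tilde\mu>0$ for $\varphi+P$ and $\tilde\mu<0$ for $\varphi-P$.
\end{proof}

\section{Proof of the Expansions}\label{expans}
The coefficient of $\lambda^k$ in $\E(a,\lambda)$ is a universal polynomial in the Taylor coefficients of $g$ in the Fermi chart. It scales like $(\text{length})^{-k}$ and is invariant under $O(n)$. By Weyl's theorem on invariants and the Gauss equation, it is a multiple of $H^S$ for $k=1$. For $k=2$ it is a combination of
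\[
(H^S)^2,\quad|h^\circ|^2,\quad\Sc,\quad\operatorname{Ric}(N,N).
\]
For $k=3$ and domains in $\R^3$, the Codazzi equation and $\operatorname{tr}(h^\circ)^3=0$ leave only
\begin{equation}\label{R}
R=r_1\Delta H^S+r_2H^S|h^\circ|^2+r_3(H^S)^3 .
\end{equation}
Similarly, $u_1$ depends only on $h$. We determine the coefficients on examples.

\paragraph{Ambient curvature.} Suppose that $g$ extends smoothly by reflection in $S$. This leaves $\Sc$ and $\operatorname{Ric}(N,N)$ arbitrary at $a$, while $g^{a,\lambda}$ is Euclidean up to $O(\lambda^2)$. Since the round half-sphere is critical, we may compute the coefficient of $\lambda^2$ on a geodesic half-sphere. For a full rescaled geodesic sphere, the standard expansions are, up to $O(\lambda^3)$,
\[
A=(n+1)\alpha_{n+1}\Big(1-\frac{\lambda^2\Sc}{6(n+1)}\Big),\quad V=\alpha_{n+1}\Big(1-\frac{\lambda^2\Sc}{6(n+3)}\Big),\quad\W=4\pi-\frac{2\pi}3\lambda^2\Sc .
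\]
Halving these and using $\alpha_{n+1}=2b_n\alpha_n$ gives the stated multiples of $\Sc$ in $Q$, and no Ricci term.

\paragraph{Quadrics.} We also use Euclidean domains $\{z\ge\psi\}$ with $\psi=\frac12h(x,x)$ small, $a=0$ and $\lambda=1$. By uniqueness, the surface is invariant under $x\mapsto-x$. Hence $\beta=0$, and it is a true solution. We write $O_k$ for terms of order at least $k$ in the small quantities. For $n=2$ we take
\[
\psi=\tfrac\kappa2|x|^2+\tfrac\epsilon2(x_1^2-x_2^2),\qquad\co=\cos2\vartheta,\qquad\si=\sin2\vartheta,
\]
where $\vartheta$ is the azimuth. At the origin $H^S|h^\circ|^2=4\kappa\epsilon^2$ and $\Delta H^S=-H^S|h|^2-2\operatorname{tr}h^3=-8\kappa^3-16\kappa\epsilon^2$. Writing $[\kappa\epsilon^2]$ for the coefficient of $\kappa\epsilon^2$, we get from \eqref{R}
\begin{equation}\label{coef}
[\kappa\epsilon^2]\,\E=c_0(16r_1-4r_2).
\end{equation}
Once Lemma \ref{lin} is known, applying it to $|x|^4$ gives $r_1=\frac14\int|x|^2d\m$. This is $\frac1{12}$ in the CMC case and $\frac18$ in the Willmore case.

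\subsection{The CMC Case}
Let $\psi$ be any small function. Consider the part above $\{z=\psi\}$ of a Euclidean radial graph $(1+w)\omega$. Taylor expansion gives
\begin{multline}\label{taylor}
A-nV=\E_0-\int_{\partial D_1}\psi+n\int_{D_1}\psi\\
+\frac12\int_{\Sp^n_+}\big(|\nabla w|^2-nw^2\big)+\int_{\partial D_1}(\psi-\partial_r\psi)w+O_3 .
\end{multline}
The mixed term comes from evaluating the two linear terms on the disc of radius $1+w$. There is no term quadratic in $\psi$, since for $w=0$ the pieces cut off by $\psi$ and by $-\psi$ fit together, after a reflection, to the unit ball. By Green's formula, the linear terms equal $-\frac12\int_{D_1}(1-|x|^2)\Delta\psi$. This proves Lemma \ref{lin} and $F(\cdot,0)=H^S$.

Now let $\psi=\frac12h(x,x)$ and $z=\cos\theta$. To first order, $w$ is the even solution of $(\Delta+n)w=0$ with $\partial_\theta w=\psi$ on the equator. With $e=\omega'/|\omega'|$, this is
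\[
w=-\frac{H^S}{2n}\cos\theta+\frac12h^\circ(e,e)f(\theta),\qquad f(\theta)=\sin^{-n}\theta\int_0^\theta\sin^{n+1}\tau\,d\tau .
\]
Indeed, $f'=\sin\theta-nf\cot\theta$. This gives $f''+(n-1)f'\cot\theta+(n-2n\sin^{-2}\theta)f=0$ and $f'(\frac\pi2)=1$. As $f(\frac\pi2)=b_n$, we have $u_1=\frac{b_n}2h^\circ(\omega,\omega)$ on the equator. The quadratic part of \eqref{taylor} takes the value
\[
-\frac12\int_{\partial D_1}\psi w=-\frac{b_n}8\int_{\partial D_1}h^\circ(e,e)^2=-\frac{b_n}8\cdot\frac{2\alpha_n}{n+2}|h^\circ|^2 ,
\]
which completes the formula for $Q$.

For the third order, let $n=2$. A vertical translation does not change $\E$, so we may replace $\psi$ by $\psi+\frac\kappa2$. The boundary then moves with vertical velocity $\frac12(1+|x|^2)$ as $\kappa$ varies. The first variation formula gives
\[
\partial_\kappa\E=-\frac12\int_{\partial\Sigma}(1+|x|^2)N_3\,ds+\int_D(1+|x|^2)\,dx,
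\]
where $D=\{|x|<1+\rho(\vartheta)\}$ is bounded by the projection of $\partial\Sigma$. At $\kappa=0$ we have $\rho=\frac\epsilon3\co+O_2$ and
\[
N_3\,ds=\big(1+\rho+\tfrac12\rho'^2+\tfrac12\epsilon^2\si^2-\tfrac12\epsilon^2+O_3\big)d\vartheta .
\]
The terms linear in $\rho$ cancel, and we are left with
\[
\partial_\kappa\E\big|_{\kappa=0}=\int_0^{2\pi}\Big(-\frac14+\frac12\big(\rho^2-\rho'^2+\epsilon^2\co^2\big)\Big)d\vartheta+O_3=-\frac\pi2+\frac\pi3\epsilon^2+O_3 .
\]
Since $c_0=\frac\pi4$ and $r_1=\frac1{12}$, Equation \eqref{coef} gives $r_2=0$.

\subsection{The Willmore Case}
The boundary of an admissible disc in $\R^3$ has geodesic curvature $h(T,T)$, where $T$ is its unit tangent. By the Gauss--Bonnet theorem,
\[
\W=2\pi+\frac12\int_\Sigma|\II^\circ|^2-\int_{\partial\Sigma}h(T,T).
\]
The term linear in $\psi$ is $-\int_{\partial D_1}D^2\psi(T,T)=-\int_{D_1}\Delta\psi$. This proves Lemma \ref{lin} and $F(\cdot,0)=H^S$.

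For the quadric, the first order normal displacement $w$ is even and solves
\[
\Delta(\Delta+2)w=4\Lambda,\qquad2\int_{\Sp^2_+}w=\int_{\partial D_1}\psi,
\]
with $\partial_zw=-\psi$ and $\partial_z(\Delta+2)w=4\psi$ on the equator. The solution, found in \cite[Appendix B.4]{Me}, is $w=\kappa f_0+\epsilon f_1$ and $\Lambda=-\frac\kappa2$, where
\[
f_0=\ell+\ln(1+z)-\tfrac32z,\qquad f_1=\tfrac12(1-z)\co,\qquad\ell=2-2\ln2 .
\]
Its values at $z=0$ give $u_1$. The true solution is critical for $\W-\Lambda A$. Therefore any admissible surface that agrees with it up to $O_2$ satisfies
\begin{equation}\label{trial}
\E=\W+\tfrac\kappa2(A-2\pi)+O_4 .
\end{equation}

\paragraph{A comparison surface.} We describe such a surface by its support function $1+f$, that is, by $X=(1+f)\omega+\nabla f$, where $\omega$ is now the normal. Put $k=2\ell-1$, $\tilde\epsilon=\epsilon(1+k\kappa)$ and
\[
f=\kappa f_0+\tilde\epsilon f_1+f_2,\qquad f_2=-z\Big((\ell-1)\kappa^2+\frac{\epsilon^2}4\big(1+\operatorname{Re}(\omega_1+i\omega_2)^4\big)\Big).
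\]
In the cylindrical frame at the azimuth $\vartheta$ of $\omega$,
\[
X_r=\sqrt{1-z^2}\,(1+f-zf_z),\qquad X_\vartheta=\frac{f_\vartheta}{\sqrt{1-z^2}},\qquad X_3=(1+f)z+(1-z^2)f_z .
\]
Let $j=\kappa+\epsilon\co$. Orthogonality of $\omega$ to $(-D\psi(X),1)$ along a curve $z=\zeta(\vartheta)$ reads
\[
\frac\zeta{\sqrt{1-\zeta^2}}=jX_r-\epsilon\si X_\vartheta .
\]
Thus $\zeta=j+O_2$. On this curve $X_r=1+\kappa\ell+\frac12\tilde\epsilon\co-\frac12j^2+O_3$ and $X_\vartheta=-\tilde\epsilon\si(1-j)+O_3$. Substituting once more gives
\begin{equation}\label{zeta}
\zeta=j\big(1+\kappa\ell+\tfrac12\tilde\epsilon\co\big)+\epsilon\tilde\epsilon\si^2(1-j)-j^3+O_4 .
\end{equation}
On the same curve, by the choice of $k$ and $f_2$,
\[
X_3-\psi(X)=j\big((\ell-1)\kappa+\tfrac12\epsilon\co\big)-\tfrac12k\kappa\epsilon\co+\partial_zf_2+O_3=O_3 .
\]
Admissibility is a linear Neumann condition in Fermi coordinates, so a correction of size $O_3$ makes the surface exactly admissible. This correction affects neither \eqref{zeta} nor the computation below.

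\paragraph{Its energy.} The radii of curvature are $1+m\pm\sigma$, where $m=\frac12(\Delta+2)f$ and $\pm\sigma$ are the eigenvalues of the tracefree Hessian of $f$. Hence
\[
\W=\int_{z\ge\zeta}\Big(1+\frac{\sigma^2}{(1+m)^2-\sigma^2}\Big)dz\,d\vartheta,\qquad A=\int_{z\ge\zeta}\big((1+m)^2-\sigma^2\big)dz\,d\vartheta .
\]
Denoting the mean over $\vartheta$ by a bar, we obtain
\begin{align*}
\frac\W{2\pi}&=1-\bar\zeta+\int_0^1\overline{\sigma^2(1-2m)}\,dz-\overline{\zeta\sigma^2}\big|_{z=0}+O_4,\\
\frac A{2\pi}&=1-\bar\zeta+\int_0^1\overline{2m+m^2-\sigma^2}\,dz-2\,\overline{\zeta m}\big|_{z=0}+O_3 .
\end{align*}
The function $f_2$ does not contribute to these means. It consists of a translation and of a term of frequency four in $\vartheta$, while the first order terms have frequencies zero and two. For $f_0$ and $f_1$, the functions $m$ and the tracefree Hessians are
\begin{align*}
m_0&=\ell-\tfrac12+\ln(1+z),&(\nabla^2f_0)^\circ&=-\frac{1-z}{2(1+z)}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\\
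m_1&=-\frac{1-z}{2(1+z)}\,\co,&(\nabla^2f_1)^\circ&=\frac1{1+z}\begin{pmatrix}\co&-\si\\-\si&-\co\end{pmatrix}.
\end{align*}
We may therefore use
\[
m=\kappa m_0+\tilde\epsilon m_1,\qquad\sigma^2=\frac{\tilde\epsilon^2-\kappa\tilde\epsilon(1-z)\co+\frac14\kappa^2(1-z)^2}{(1+z)^2}.
\]
Since $\int_0^1(\frac{1-z}{1+z})^2dz=3-4\ln2$, the quadratic part of $\W/2\pi$ is $(\ln2-\frac54)\kappa^2-\frac12\epsilon^2$. This gives $Q$, in agreement with \cite[Lemma 4.1]{Me}. Furthermore,
\begin{align*}
[\kappa\epsilon^2]\frac\W{2\pi}&=\Big(2-\frac{3k}4\Big)+\int_0^1\Big(\frac{2k-2m_0}{(1+z)^2}-\frac{(1-z)^2}{2(1+z)^3}\Big)dz-\frac12\\
&=\Big(2-\frac{3k}4\Big)+\Big(k-\ell-\frac14+\frac{\ln2}2\Big)-\frac12=\frac32\ln2,\\
[\epsilon^2]\frac A{2\pi}&=-\frac34+\Big(\frac{3-4\ln2}8-\frac12\Big)+\frac12=-\frac38-\frac{\ln2}2 .
\end{align*}
By \eqref{trial}, $[\kappa\epsilon^2]\,\E=\pi(\frac52\ln2-\frac38)$. With $r_1=\frac18$, Equation \eqref{coef} gives $r_2=\frac{19}{32}-\frac58\ln2$. This completes the proof of Lemma \ref{exp}.

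\appendix
\section{Roundness of Arbitrary Leaves}\label{app}
We work in the Fermi chart at $p$, with the notation of Subsection \ref{fol}. From now on $x$ and $y$ denote points of $\R^{n+1}$.

\begin{theorem}\label{round}
Let $(L_t)$ be a CMC or Willmore foliation at $p$. For small $t$, the leaf $L_t$ is a solution of some radius $\lambda(t)>0$, and $\lambda(t)\to0$. Every sequence $t_k\to0$ has a subsequence along which $\lambda(t_k)^{-1}L_{t_k}$ converges smoothly, with multiplicity one, to a unit half-sphere centered on $\{z=0\}$.
\end{theorem}

We extend $g$ and $\mathsf t$ by reflection in $\{z=0\}$. The extended metric is Lipschitz. The doubled leaf $\hat L_t$ is a closed connected embedded $C^{2,1}$ hypersurface bounding the doubled region $\hat E_t\ni0$. Thus $d=\max_{L_t}|x|$ is comparable to its diameter and tends to zero. In this appendix $\II$ is the Euclidean second fundamental form, which differs from the Riemannian one by $O(d|\II|+1)$.

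We repeatedly use the following regularity statement.
\begin{itemize}
\item[(R)] Suppose that, after magnification, $|\II|$ is bounded in a ball, and in the Willmore case also $|\Lambda|$. Then in a smaller ball the sheets of $L_t$ have uniformly bounded derivatives of all orders up to the boundary. Those of $\hat L_t$ are bounded in $C^{2,1}$.
\end{itemize}
Indeed, near the boundary a sheet is a graph over a vertical hyperplane with zero Neumann data. Schauder estimates for the mean curvature equation apply once $H$ is H\"older continuous. In the Willmore case this follows from \eqref{EL}, which bounds $\Delta H$ and $\partial_NH$. Higher derivatives follow by bootstrapping.

\subsection{The CMC Case}
\emph{Step 1: bounds at the scale of the mean curvature.} The position field is tangent to $S$, and its covariant derivative is $I+O(d)$. The divergence theorem on $L_t$ and on $E_t$ gives
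\begin{equation}\label{mink}
nA=(n+1)HV(1+O(d)).
\end{equation}
By the isoperimetric inequality, $H\to+\infty$.

The conormal terms of the two halves of $\hat L_t$ cancel, so $\int\operatorname{div}_{\hat L_t}X=H\int g(X,\nu)$ for every vector field $X$. For $y\in\hat L_t$, let $B^y_r$ be the ball around $y$ in the constant metric $g(y)$. In this ball $g-g(y)=O(r)$, and the Christoffel symbols are bounded. The usual radial test fields therefore show that
\begin{equation}\label{mono}
r\mapsto e^{CHr}r^{-n}|\hat L_t\cap B^y_r|\quad\text{is nondecreasing for }r\le r_0 .
\end{equation}
In particular, $|\hat L_t\cap B_r(y)|\ge cr^n$ for $r\le1/H$. Since the leaf is connected, it follows that $A\ge cH^{-n}$ and $d\le CAH^{n-1}$.

Put $J=A^{n+1}/V^n$. We have $A'=HV'$ and $V'>0$, so \eqref{mink} implies
\[
|(\ln J)'|\le Cd\,(\ln V)',\qquad d\le CJ^{\frac n{n+1}}V^{\frac1{n+1}} .
\]
As $d\to0$, the first inequality gives $J\le CV^{-1/(2n)}$. The second then gives $d\le CV^{1/(2n+2)}$. Inserting this into the first shows that $J$ is bounded. With $\lambda=n/H$ we conclude
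\begin{equation}\label{scale}
d\le C\lambda,\qquad A\le C\lambda^n,\qquad V\ge c\lambda^{n+1}.
\end{equation}

\emph{Step 2: the limit is a ball.} By \eqref{scale}, a subsequence of $\Omega_k=\lambda(t_k)^{-1}\hat E_{t_k}$ converges in $L^1$ to a bounded set $\Omega$ of finite perimeter and positive volume. We use the foliation as a calibration. Let $P_k$ be the perimeter in the rescaled metric and $P$ the Euclidean one. The divergence $\mathsf H_k$ of the unit normal field of the rescaled foliation is the mean curvature of its leaves. By \eqref{scale}, $0<\mathsf H_k(x)\le C/|x|$, and this bound is locally integrable. For every bounded set $G\supset\Omega$ of finite perimeter we obtain
\[
P_k(\Omega_k)=\int_{\Omega_k}\mathsf H_k\le\int_G\mathsf H_k+o(1)\le P(G)+o(1).
\]
With lower semicontinuity, this gives $P_k(\Omega_k)\to P(\Omega)$ and $P(\Omega)\le P(G)$.

By Reshetnyak's continuity theorem, the first variation identity passes to the limit. So $\Omega$ has constant distributional mean curvature $n$. Delgadino and Maggi \cite[Theorem 1]{DM} proved that a set of finite perimeter and finite volume with this property is a finite union of unit balls with disjoint interiors. By the lower density bound, $\partial\Omega_k$ converges to the union of their boundaries in the Hausdorff distance. This union is therefore connected.

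If there were several balls, two of them would touch at a point $y$. Passing to $G=\Omega\cup B_r(y)$ would remove perimeter $2\alpha_nr^n(1+o(1))$ and add only $O(r^{n+1})$, contradicting $P(\Omega)\le P(G)$. Thus $\Omega$ is a single ball, and by symmetry its center lies on $\{z=0\}$.

\emph{Step 3: smooth convergence.} We follow the blow-up argument of White \cite{Wh}. Suppose that $r_k^{-1}=\max_{\partial\Omega_k}|\II|\to\infty$, with the maximum attained at $y_k$. By (R), a subsequence of $r_k^{-1}(\partial\Omega_k-y_k)$ converges to a complete minimal hypersurface with $|\II|(0)=1$. The area measures of $\partial\Omega_k$ converge to that of a sphere. So by \eqref{mono}, the limit has area at most $\alpha_nr^n$ in every ball $B_r(0)$. By monotonicity it is a cone, hence a hyperplane, which is a contradiction. The curvature is therefore bounded, and (R) completes the proof.\qed

\subsection{The Willmore Case}
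\emph{Step 1: the energy is bounded.} For small $t$, the inclusion of $\hat E_t\setminus\{0\}$ into $\hat E_{T/2}\setminus\{0\}$ is a homotopy equivalence that factors through a punctured ball. Hence $\hat L_t$ is simply connected, that is, a sphere. By the Gauss--Bonnet theorem, $\int_{\hat L_t}|\II|^2$ is comparable to the Euclidean Willmore energy $\W_0$ of $\hat L_t$. Simon's diameter estimates \cite[Lemma 1.1]{Si} state that $cA/\W_0\le d^2\le CA\W_0$. In particular $A=o(\W_0)$, so $\W_0$ is comparable to $\W=\W[L_t]$, and
\begin{equation}\label{simon}
cA/\W\le d^2\le CA\W .
\end{equation}

Dilations of the Fermi chart preserve admissibility. Their variation satisfies $\delta A=2A(1+O(d))$. By scale invariance, $\delta\W$ equals the variation of $\W$ on the fixed surface under the change of metric $x\cdot Dg$. This tensor is $O(d)$ and has bounded derivative. Using \eqref{simon}, we get
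\[
|\Lambda|A\le C\int_{L_t}\big(d|\II|^2+|\II|+1\big)\le Cd\,\W .
\]
The foliation is itself an admissible variation, so $\W'=\Lambda A'$ and
\begin{equation}\label{ode}
|(\ln\W)'|\le Cd\,|(\ln A)'| .
\end{equation}

Suppose that distinct leaves have distinct areas. Then $A$ is monotone, and since $d\to0$, Inequality \eqref{ode} gives $\W\le C\max(A,A^{-1})^{1/2}$. By \eqref{simon} we first get $A\to0$ and then $d\le CA^{1/4}$. Now \eqref{ode} shows that $\W$ is bounded. Under either alternative in \eqref{label}, we thus have for small $t$
\begin{equation}\label{bounds}
\int_{\hat L_t}|\II|^2\le C_0,\qquad c\lambda\le d\le C\lambda,\qquad|\Lambda|\le C/d .
\end{equation}

\emph{Step 2: small energy bounds the curvature.} There are $\varepsilon_0,r_0>0$ such that, for $r\le r_0$ and $|\Lambda|r^2\le1$,
\begin{equation}\label{eps}
\int_{\hat L_t\cap B_r(y)}|\II|^2<\varepsilon_0\quad\Longrightarrow\quad|\II|\le\frac2r\ \text{ on }\hat L_t\cap B_{r/2}(y).
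\end{equation}
Indeed, if the conclusion fails, the maximum of $(r-|x-y|)|\II|(x)$ exceeds one. Rescale so that $|\II|=1$ at a maximum point. Then $|\Lambda|\le1$, and $|\II|\le2$ in the ball of radius $\frac12$ around that point. By (R), this ball carries a definite amount of $\int|\II|^2$.

\emph{Step 3: a leaf has no close sheets.}

\begin{lemma}\label{sheets}
There is $\delta>0$ such that, for small $t$, the surface $\hat L_t$ does not contain two disjoint $C^1$ graphs of height at most $\delta r$ over a square of side $r$ in any plane.
\end{lemma}
\begin{proof}
Suppose it does. Then $r\le2d$. In this proof, vertical means perpendicular to the given plane. Choose a subsquare of side $r/4$ whose distance from the projection of the origin is at least $r/4$. Let $Z$ be the concentric square of side $r/8$. For $\xi\in Z$, let $f(\xi)$ be the maximum of $|\mathsf t-t|$ on the vertical segment over $\xi$ between the two graphs. The function $f$ is continuous. It is positive because the segments are transverse to the graphs. So the maximum is attained in the interior of the segment, at a point where one of the leaves $\hat L_{t\pm f(\xi)}$ has a vertical tangent.

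Some level set $\{f=b\}$ meets all rows or all columns of $Z$. To see this, consider the compact intervals of values that $f$ takes on the columns. If they have a common point, take it as $b$. Otherwise two of them are disjoint, and any $b$ between these two is attained on every row.

Fix an integer $K>2C_0/\varepsilon_0$ and put $\rho=r/(16K)$. We obtain $K$ points $y_i\in\hat L_{t+b}\cup\hat L_{t-b}$ between the graphs, with vertical tangents, such that the balls $B_\rho(y_i)$ are disjoint. By \eqref{bounds}, for some $i$ the leaf through $y_i$ has $\int|\II|^2<\varepsilon_0$ in $B_\rho(y_i)$. Since $|y_i|\ge r/4$, its multiplier satisfies $|\Lambda|\rho^2\le Cr\le1$. By \eqref{eps}, the geodesic of this leaf that starts vertically at $y_i$ gains height $c\rho$ inside $B_{\rho/2}(y_i)$. If $2\delta r<c\rho$, it crosses one of the two graphs. This is impossible, because distinct leaves are disjoint.
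\end{proof}

Two disjoint sheets of bounded curvature that nearly touch are nearly parallel, and so they violate the lemma on a small square. Consequently, every limit of rescaled leaves with locally bounded curvature is properly embedded and is attained with multiplicity one. Such a limit inherits the lemma with $\delta/2$.

\emph{Step 4: blow up.} Let $r_k^{-1}=\max_{\hat L_{t_k}}|\II|$ be attained at $y_k$. Then $r_k\le Cd$, so $r_k^2\Lambda\to0$. By (R) and Step 3, a subsequence of $r_k^{-1}(\hat L_{t_k}-y_k)$ converges in $C^2_{\rm loc}$ to a properly embedded surface with $\int|\II|^2\le C_0$. It is a smooth Willmore surface. This also holds across the plane of reflection, if that stays at finite distance: there $\partial_zH=0$ from both sides, so the equation holds weakly and elliptic regularity applies. Let $\Gamma$ be the component through $0$, so that $|\II|(0)=1$.

As in the blow-up analysis of \cite{KS}, we use two classical results.
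\begin{itemize}
\item[(a)] A Willmore sphere in $\R^3$ is M\"obius equivalent to the compactification of a complete minimal surface with embedded planar ends \cite{Br}. If the sphere is embedded, there is only one end, so the sphere is round.
\item[(b)] Suppose that a Willmore surface in $\R^3$ with $\int|\II|^2<\infty$ becomes compact by adding one point, at which its density is less than two. Then its closure is a smooth Willmore surface \cite[Section 4]{KS}.
\end{itemize}

Assume that $\Gamma$ is not compact. By \eqref{eps}, $|x||\II|$ is bounded on $\Gamma$. For any $\rho_j\to\infty$, a subsequence of $\Gamma/\rho_j$ therefore converges smoothly and with multiplicity one in $\R^3\setminus\{0\}$. The limit is embedded and has $\II=0$, so it consists of disjoint planes. In particular $|x||\II|\to0$ at infinity.

It follows that outside a large ball all critical points of $|x|^2$ on $\Gamma$ are nondegenerate local minima. Such a minimum would create a component of the sublevel sets that never merges with the others. Since $\Gamma$ is connected, there are none. Hence every limit plane passes through the origin, and so there is exactly one. Thus $\Gamma\cap\partial B_{\rho_j}$ is a single circle and $\Gamma\setminus B_{\rho_j}$ is an annulus. The piece $\Gamma\cap\bar B_{\rho_j}$ embeds into the sphere $\hat L_{t_k}$ for large $k$, so it is a disc.

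Now invert $\Gamma$ about a point not on it. The image is an embedded punctured Willmore sphere. Since all blow-downs of $\Gamma$ are single planes, it has density one at the puncture, and small circles around the puncture have bounded total geodesic curvature. The conformal invariance of $\int|\II^\circ|^2$ and the Gauss--Bonnet theorem then give $\int|\II|^2<\infty$. By (b) and (a), the image is round. So $\Gamma$ is a plane, contradicting $|\II|(0)=1$.

Therefore $\Gamma$ is compact, and by connectedness it is the limit of the entire rescaled leaves. By (a) it is a round sphere, and it is symmetric under the reflection. Comparing areas shows that $\lambda(t_k)/r_k$ tends to its radius. Together with \eqref{bounds} and (R), this proves Theorem \ref{round}.\qed

\begin{thebibliography}{99}
\bibitem{AK} R.~Alessandroni and E.~Kuwert, \emph{Local solutions to a free boundary problem for the Willmore functional}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1408.6670.
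\bibitem{BF} G.~Bellettini and G.~Fusco, \emph{Some aspects of the dynamic of $V=H-\bar H$}, J. Differential Equations 157 (1999).
\bibitem{Br} R.~Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. 20 (1984).
\bibitem{DM} M.~G.~Delgadino and F.~Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE 12 (2019); arXiv:1711.07690.
\bibitem{Fa} M.~M.~Fall, \emph{Area-minimizing regions with small volume in Riemannian manifolds with boundary}, Pacific J. Math. 244 (2010).
\bibitem{IMM} N.~Ikoma, A.~Malchiodi and A.~Mondino, \emph{Foliation by area-constrained Willmore spheres near a non-degenerate critical point of the scalar curvature}, arXiv:1806.00390.
\bibitem{KS} E.~Kuwert and R.~Sch\"atzle, \emph{Removability of point singularities of Willmore surfaces}, Ann. of Math. 160 (2004).
\bibitem{LMS} T.~Lamm, J.~Metzger and F.~Schulze, \emph{Local foliation of manifolds by surfaces of Willmore type}, Ann. Inst. Fourier 70 (2020).
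\bibitem{La} P.~Laurain, \emph{Asymptotic analysis for surfaces with large constant mean curvature and free boundaries}, arXiv:2211.11806.
\bibitem{Me} J.-H.~Metsch, \emph{On the conditional existence of foliations by CMC and Willmore type half-spheres}, arXiv:2302.01085.
\bibitem{Mo} J.~F.~Montenegro, \emph{Foliation by free boundary constant mean curvature leaves}, arXiv:1904.11867.
\bibitem{PX} F.~Pacard and X.~Xu, \emph{Constant mean curvature spheres in Riemannian manifolds}, Manuscripta Math. 128 (2009).
\bibitem{Si} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993).
\bibitem{Wh} B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005).
\bibitem{Ye1} R.~Ye, \emph{Foliation by constant mean curvature spheres}, Pacific J. Math. 147 (1991).
\bibitem{Ye2} R.~Ye, \emph{Constant mean curvature foliation: singularity structure and curvature estimate}, Pacific J. Math. 174 (1996).
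\end{thebibliography}
\end{document}
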